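\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Fix}{{\rm Fix}}

\begin{document}

\title{Removing fixed points by rigid perturbations of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C25, 37E30; Secondary 58K05}
\keywords{Area-preserving maps, generating functions, cancellation of critical points}

\begin{abstract}
Consider the area-preserving diffeomorphisms of the closed annulus having a lift $\tilde f$ whose fixed point set is the lower boundary and which moves the upper boundary to the right. Addas-Zanata and Salom\~ao proved that $\tilde f+(\epsilon,0)$ has no fixed points for small $\epsilon>0$ if $\tilde f$ is real-analytic, and found a smooth counterexample. We prove that their conclusion holds on an open and $C^\infty$-dense set of smooth maps, and for every smooth map which is definable in an o-minimal structure. We also answer the question behind their work for all smooth maps: an area-preserving disk diffeomorphism with a single fixed point, at which it is tangent to the identity, is a $C^\infty$-limit of such diffeomorphisms with a single fixed point at which the derivative is an irrational rotation. The proof cancels critical points of a generating function along curves, with estimates independent of the number of cancellations.
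\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\mathbb C$ be the closed unit disk. We write $\Diff^k_0(\D)$ for the set of $C^k$-diffeomorphisms $\hat h$ of $\D$ which preserve orientation and area and satisfy $\Fix(\hat h)=\{0\}$ and $D\hat h(0)=Id$. Addas-Zanata and Salom\~ao \cite[(Q1)]{AS} asked for conditions under which the following question has a positive answer.

\medskip
{\bf (Q)} Is $\hat h\in\Diff_0^k(\D)$ a $C^k$-limit of area-preserving diffeomorphisms $\hat g$ such that $\Fix(\hat g)=\{0\}$ and $D\hat g(0)$ is an irrational rotation?
\medskip

They blow up the origin and work in the annulus. We recall their setting.

\begin{defi}
\begin{enumerate}
\item Let $A=S^1\times[0,1]$, where $S^1=\R/\mathbb Z$. Let $\tilde A=\R\times[0,1]$ and $p_1(x,y)=x$.
\item $\Diff_0^\infty(A)$ is the set of smooth diffeomorphisms $f$ of $A$, homotopic to the identity and preserving $dx\wedge dy$, which have a lift $\tilde f$ with $\Fix(\tilde f)=\R\times\{0\}$ and $p_1\circ\tilde f(x,1)>x$ for all $x$.
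\item Put $\tilde f_\epsilon=\tilde f+(\epsilon,0)$. We say that $f$ has property (R) if $\Fix(\tilde f_\epsilon)=\emptyset$ for all sufficiently small $\epsilon>0$.
\item $\T$ is the set of $f\in\Diff_0^\infty(A)$ with $\partial_y(p_1\circ\tilde f)(x,0)>0$ for all $x$.
\end{enumerate}
\end{defi}

The main theorem of \cite{AS} (Theorem 1.2 there) states that every real-analytic $f\in\Diff_0^\infty(A)$ has property (R). Theorem 1.5 of the same paper gives a smooth map which does not have it. This leaves open whether the fixed points of a smooth map can be removed by any $C^\infty$-small conservative perturbation. Our main result shows that they always can.

\begin{theo}\label{main1}
Every $f\in\Diff_0^\infty(A)$ is a $C^\infty$-limit of maps $f_n\in\T$ which agree with $f$ outside $S^1\times[0,1/n]$. Consequently:
\begin{itemize}
\item[(i)] property {\rm (R)} holds on a $C^1$-open and $C^\infty$-dense subset of $\Diff_0^\infty(A)$;
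\item[(ii)] for every $f\in\Diff_0^\infty(A)$, the lift $\tilde f$ is a $C^\infty$-limit of fixed point free lifts of area-preserving diffeomorphisms of $A$.
\end{itemize}
\end{theo}

\begin{remark}
By the example in \cite{AS}, the subset in (i) cannot be all of $\Diff_0^\infty(A)$. The density is not a matter of transversality, since the maps $f_n$ are not allowed any interior fixed point, even a nondegenerate one.
\end{remark}

The second result answers (Q) for $k=\infty$, with no condition on $\hat h$.

\begin{theo}\label{main2}
Let $\hat h\in\Diff_0^\infty(\D)$. There are a sign $\sigma=\pm1$ and maps $\hat h_n\in\Diff_0^\infty(\D)$ converging to $\hat h$ in the $C^\infty$-topology such that, for each $n$, the map $\hat h_n-\hat h$ is supported in $\{|z|\le1/n\}$ and vanishes to infinite order at $0$, and
$$\Fix(e^{2\pi i\sigma\epsilon}\hat h_n)=\{0\}\quad\text{for all sufficiently small }\epsilon>0.$$
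In particular, {\rm (Q)} has a positive answer for every $\hat h\in\Diff_0^\infty(\D)$.
\end{theo}

For tame maps no preliminary perturbation is needed.

\begin{theo}\label{main3}
Let $f\in\Diff_0^\infty(A)$. If, for some $\delta>0$, the restriction of $\tilde f$ to $[0,1]\times[0,\delta]$ is definable in an o-minimal expansion of the real field, then $f$ has property {\rm (R)}.
\end{theo}

\begin{remark}
Theorem \ref{main3} contains the main theorem of \cite{AS}, which is not used in our proofs. It also covers the quasianalytic Denjoy--Carleman classes of \cite{RSW} and the maps definable in $\R_{\rm an,exp}$ \cite{DM}, which may be infinitely tangent to the identity. We do not treat maps of finite differentiability.
\end{remark}

Near the lower boundary, $f$ has a generating function $g$ which is positive and has no critical points in $\{y>0\}$. Property (R) fails exactly when the points with $g_x=0$ and $g_y<0$ accumulate on the boundary. There is in general no lower bound for $|dg|$, so an ordinary cut-off creates critical points. Instead we restrict $g$ to a curve near the boundary and give each critical point of the restriction the sign of the transverse derivative. These critical points can be cancelled in pairs of equal sign, and such cancellations create no critical points in two variables. The main task is to perform them with small $C^k$-norm, although their number is unbounded and they may be arbitrarily degenerate. This is done in Section \ref{seccancel}.

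The closest earlier work is \cite{AS}, where the theorem is proved with Brouwer lines and analytic arcs, and generating functions serve to build the counterexample. A related result for analytic torus maps is in \cite{LA}, and the periodic orbits near fixed points like those in (Q) are studied in \cite{Yan}. The removal of critical points of analytic germs is studied in \cite{GZ}, and that of zeros of maps in \cite{CL}.

Several of our tools have predecessors. The problem of extending a function from the boundary of a surface without critical points, with no estimates, goes back to \cite{BL}. Cancelling the smallest oscillation first is standard in persistence theory \cite{EMP}, and Lemma \ref{reduction} is close to the duality in \cite{EK}. Sums of $N$-th roots of oscillations appear in \cite{LP}. Prescribing the critical values of a real polynomial is an idea of Davis \cite{Da}. The induction in Lemma \ref{newton} is Newton's polygon method.

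\section{Cancellation of critical points along a curve}\label{seccancel}

A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. A family $u(x,t)$ is \emph{stationary} at $t_0$ if $u(x,t)-u(x,t_0)$ is flat along $\{t=t_0\}$. We fix a smooth function $\lambda:\R\to[0,1]$ such that $\lambda=0$ for $t\le0$, $\lambda(t)=e^{-1/t}$ for small $t>0$, $\lambda'>0$ on $(0,1)$ and $\lambda(1-t)=1-\lambda(t)$.

\subsection{Signs and reductions}

\begin{defi}
Given $\delta>0$, let $\G$ be the set of smooth functions $g$ on $S^1\times[0,\delta]$ such that $g=0$ and $dg=0$ on $\{y=0\}$, $g>0$ on $\{y=\delta\}$, and $dg\ne0$ on $\{y>0\}$.
\end{defi}

A function $g\in\G$ is positive on $\{y>0\}$, since otherwise it would have an interior minimum. Let $c$ be its minimum on $\{y=\delta\}$ and let $\Omega=\{0<g<c\}$. Then $g:\Omega\to(0,c)$ is a proper submersion. Hence each component of $\Omega$ is diffeomorphic to $S^1\times(0,c)$, with $g$ as second coordinate.

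\begin{defi}
Let $s$ be a smooth function on a circle or an interval.
\begin{enumerate}
\item[(a)] The \emph{nodes} of $s$ are its interior critical points and the ends of the interval. A \emph{lap} is an arc between consecutive nodes, and its \emph{amplitude} is the oscillation of $s$ on it. We call $s$ \emph{simple} if its interior critical points are finite in number, nondegenerate, and have distinct values.
\item[(b)] Suppose that $s$ is simple and that each interior node carries a sign. Let $a,P,Q,b$ be consecutive in the list of nodes, read in either direction, with
\begin{equation}\label{zig}
s(a)<s(Q)<s(P)<s(b).
\end{equation}
If $P$ and $Q$ have the same sign, deleting them from the list is called a \emph{cancellation}. A \emph{reduction} is a finite sequence of cancellations. This notion depends only on the signs and on the order of the values.
\item[(c)] Suppose that $g\in\G$ reads $u(x,t)$ in some coordinates on an open subset of $\Omega$. We call $s=u(\cdot,t_0)$ a \emph{slice} of $g$, and give each interior node the sign of $u_t$, which is nonzero there. The ends of a slice may lie on $\{y=0\}$.
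\end{enumerate}
\end{defi}

\begin{lemma}\label{reduction}
Let $s$ be a simple slice of $g\in\G$. Let $\alpha,\alpha'$ be nodes such that $s(\alpha)<s<s(\alpha')$ on an open arc joining them. Then some reduction deletes exactly the nodes in this open arc.
\end{lemma}

\begin{proof}
Between two consecutive surviving nodes, $s$ lies strictly between its values at those nodes. This holds at the start and is preserved by cancellations.

Suppose that some nodes survive in the open arc. Among the consecutive pairs in the closed arc, take one with the smallest difference of values. It is neither the first nor the last pair, because $s(\alpha)$ and $s(\alpha')$ are the extreme values. As the values are distinct, this pair $P,Q$ and its neighbours $a,b$ satisfy \eqref{zig}. It remains to show that $P$ and $Q$ have the same sign.

Lift the open arc $ab$ to the universal cover $\R\times(0,c)$ of a component of $\Omega$, with coordinates $(\xi,g)$. The Jacobian of $(x,t)\mapsto(\xi,g)$ has constant sign along the arc, and equals $\xi_xu_t$ at $P$ and $Q$. So we must show that $\xi_x(P)\xi_x(Q)>0$.

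Let $a'$ be the last point from $a$ to $P$ at which $s=s(Q)$, and let $b'$ be the first point from $Q$ to $b$ at which $s=s(P)$. The arcs $a'P$, $PQ$ and $Qb'$ cross the strip $\{s(Q)\le g\le s(P)\}$, and their interiors are disjoint and lie in the open strip. The arc $PQ$ divides the strip into two sides. If $\xi_x(P)\xi_x(Q)<0$, the other two arcs lie on the same side. On the boundary of that side the points $b',P,Q,a'$ occur in this order, so $a'P$ meets $Qb'$. This is impossible, since the arc is embedded.
\end{proof}

\subsection{Coherent families}

\begin{defi}
For a smooth family $u(x,t)$, let $\mathcal Z(u)$ be the zero set of $u_x$, the ends of the $x$-interval being excluded. The family is \emph{coherent} if $\mathcal Z(u)$ is partitioned into two relatively closed sets $\mathcal Z_\pm$ with $\pm u_t\ge0$ on $\mathcal Z_\pm$.

A coherent family with $t\in[0,1]$ \emph{realizes} a reduction of $s$ if:
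\begin{itemize}
\item it is stationary at $t=0$ and $t=1$, and $\mathcal Z(u)$ is compact;
\item $u(\cdot,0)=s$, and the partition gives the nodes of $s$ their signs;
\item the nodes of $u(\cdot,1)$ correspond, in order and with their signs, to the surviving nodes.
\end{itemize}
\end{defi}

Coherent families can be concatenated if they are stationary at the junction and induce there the same function with the same signs.

\begin{lemma}\label{strict}
Let $u$ be coherent on an open set $U$, and suppose that its critical set $L$ is compact. Then there is $w\in C_c^\infty(U)$ such that $u+\epsilon w$ has no critical points for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Take $w=tv$, where $v\in C_c^\infty(U)$ equals $\pm1$ near $L\cap\mathcal Z_\pm$. In a neighbourhood of $L$ we have $(u+\epsilon w)_x=u_x$, and $|(u+\epsilon w)_t|\ge\epsilon$ at the zeros of $u_x$. On the rest of the support of $w$, $|du|$ is bounded below.
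\end{proof}

\subsection{Small functions}

The constant in the next lemma does not depend on the number of nodes.

\begin{lemma}\label{small}
Let $N\ge2$. Let $s$ be a simple function with signs on a circle or a compact interval, with $s'=0$ at the ends and $\|s'\|_{C^{N-1}}\le M$. Every reduction of $s$ is realized by a family $u$ with $\|u-s\|_{C^N}\le CM$, where $C$ depends only on $N$ and on the length of the domain. The surviving nodes keep their values, and $u_x=0$ at the ends.
\end{lemma}

\begin{proof}
We rescale so that $M$ and the length are $1$.

\emph{Step 1: flattening the nodes.} Group consecutive laps into blocks of at least $N$ and fewer than $2N$ laps. If there are fewer than $N$ laps, use a single block. On each block $B$,
\begin{equation}\label{rolle}
|s^{(j)}|\le|B|^{N-j},\qquad1\le j\le N.
\end{equation}
If $|B|=1$ this is the hypothesis. Otherwise $s'$ has more than $N$ zeros in $B$, so each $s^{(j)}$ with $1\le j<N$ vanishes somewhere in $B$, and \eqref{rolle} follows by integration. Thus every lap in $B$ has amplitude at most $|B|^N$, and
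\begin{equation}\label{var}
V:=\sum_{\rm laps}({\rm amplitude})^{1/N}\le2N.
\end{equation}

Divide each block into as many equal intervals as it has laps, and let $\varphi$ map these intervals onto the laps by affine copies of $\lambda|_{[0,1]}$. Then $\varphi$ is smooth, preserves each block, and $|\varphi^{(j)}|\le C|B|^{1-j}$ on $B$. Put
$$\varphi_t=(1-\lambda(t))\,{\rm id}+\lambda(t)\varphi,\qquad u(\cdot,t)=s\circ\varphi_t.$$
Rescaling $B$ to unit length and using \eqref{rolle}, we get $|\partial_t^p\partial_x^qu|\le C|B|^{N-q}\le C$ for $1\le p+q\le N$. The zeros of $u_x$ are the $\varphi_t$-preimages of the nodes, and $u_t=0$ there. So $u$ is coherent.

We may therefore assume that $s'$ is flat at the nodes, is nonzero elsewhere, and satisfies $\|s'\|_{C^{N-1}}\le C$. The amplitudes have not changed.

\emph{Step 2: one cancellation.} Let $a,P,Q,b$ be as in \eqref{zig}. Replacing $s$ by $-s$ and $x$ by $-x$ if necessary, we assume that $a<P<Q<b$ and that the common sign of $P$ and $Q$ is negative. Let $H=s(P)-s(Q)\le1$ and $\kappa=1-H/(s(P)-s(a))\in(0,1)$. Define
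$$s_0=s(a)+\kappa\,(s-s(a))\ \text{ on }[a,P],\qquad s_0=s(Q)\ \text{ on }[P,Q],$$
and $s_0=s$ elsewhere. This function is smooth, since $s'$ is flat at the nodes. Moreover $\|s_0'\|_{C^{N-1}}\le\|s'\|_{C^{N-1}}$ and $-H\le s_0-s\le0$.

Choose a smooth $\psi\le0$ with compact support in $(a,b)$ and with $\psi'>0$ on $[P,Q]$. For small $\epsilon>0$, the function $s_1=s_0+\epsilon\psi$ has $s_1'>0$ on $(a,b)$. The difference $D=s_1-s$ satisfies $-2H\le D\le0$ and $\|D\|_{C^N}\le C$. The interpolation inequality for derivatives gives $\|D^{(q)}\|_{C^0}\le CH^{1-q/N}$ for $q\le N$. Put
$$u(x,t)=s(x)+\lambda(t/\tau)D(x),\qquad0\le t\le\tau:=H^{1/N}.$$
For $p\ge1$ and $p+q\le N$ we obtain $|\partial_t^p\partial_x^qu|\le CH^{1-(p+q)/N}\le C$. The pure $x$-derivatives are bounded by those of $s$ and $s_1$.

The zeros of $u_x$ in $(a,b)$ form a compact subset of $[P,Q]\times[0,\tau)$, on which $u_t\le0$. At the other nodes $u_t=0$. So $u$ is coherent and performs the cancellation.

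\emph{Step 3: iteration.} The function $s_1$ has the properties listed at the end of Step 1. By taking each $\epsilon$ small, we make the total increase of the $C^{N-1}$-norm of the derivative at most $1$. A cancellation replaces three amplitudes $H',H,H''$ by $H'-H+H''$. Since the $N$-th root is subadditive, $V$ decreases by at least $H^{1/N}=\tau$. By \eqref{var}, all the cancellations together take time at most $2N$. We concatenate the families, extend the result by a constant family to total time $2N+1$, and rescale time to $[0,1]$.
\end{proof}

\subsection{Polynomials}

We use the Yomdin--Gromov algebraic lemma \cite{Bu} in dimension one. It states that a compact semialgebraic curve in a fixed cube is the union of the images of finitely many continuous semialgebraic maps on $[0,1]$, which are analytic on $(0,1)$ and have bounded $C^N$-norm there. The number of maps, their complexity and the bound depend only on $N$, the cube and the complexity of the curve.

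For a polynomial on an unbounded interval, an infinite end is a node whose value is the corresponding limit.

\begin{lemma}\label{poly}
Let $p$ be a monic real polynomial of degree $d$ whose complex critical points have modulus at most $\mu\le1$. Let $z_0$ be a real critical point, and let $I=\R$ or $I=[z_0,\infty)$. Suppose that $p|_I$ is simple and has signs, and that some reduction deletes exactly the interior nodes different from $z_0$.

Then this reduction is realized on $I$ by monic polynomials $p_t$ of degree $d$ with $p_t(z_0)=p(z_0)$ and $p_t'(z_0)=0$. The coefficients of $p_t-p$, as functions of $t$, have $C^N$-norm at most $C\mu$, where $C=C(d,N)$.
\end{lemma}

\begin{proof}
Replacing $p$ by $\mu^{-d}p(\mu z)$, we may assume that $\mu=1$. Let $\xi_1,\dots,\xi_n$ be the interior nodes other than $z_0$. Write $p'=q\pi_\xi$, where $\pi_\xi=\prod(z-\xi_i)$. Then $q(z_0)=0$, and $q$ has no other zero in $I$.

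We keep $q$ fixed and let $\xi$ vary in the convex open set $\Delta\subset\R^n$ on which $z_0,\xi_1,\dots,\xi_n$ keep their order. The polynomial
$$p_\xi(z)=p(z_0)+\int_{z_0}^zq\,\pi_\xi$$
has $n$ bounded laps in $I$. Let $\mathcal A(\xi)\in(0,\infty)^n$ be the list of their amplitudes.

We claim that $\mathcal A:\Delta\to(0,\infty)^n$ is a diffeomorphism. A tangent vector to $\Delta$ corresponds to a variation $\dot\pi$ of $\pi_\xi$, which is a polynomial of degree less than $n$. If the vector is in the kernel of $d\mathcal A$, then $q\dot\pi$ has zero integral over each bounded lap. So $\dot\pi$ has a zero inside each of them, and $\dot\pi=0$. Next, a lap of length $l$ has amplitude at least $c_dl^d$, with $c_d>0$, because $p_\xi$ is monic of degree $d$. So bounded amplitudes give bounded $\xi$, and then an amplitude tends to zero if the length of its lap does. Hence $\mathcal A$ is a proper local diffeomorphism onto a convex set, and the claim follows.

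Consider the first cancellation, of $P$ and $Q$. If their sign is negative, lower the value at $P$ linearly to the value at $Q$. If it is positive, raise the value at $Q$ linearly to the value at $P$. Keep the other critical values fixed. By \eqref{zig}, this describes a segment of amplitudes, at whose end only the amplitude of $PQ$ vanishes.

The $\mathcal A$-preimage of this segment is a semialgebraic path $\xi(\tau)$, $0\le\tau<1$, whose size and complexity are bounded in terms of $d$. It has a limit as $\tau\to1$, in which $P$ and $Q$ merge and no other nodes do. Apply the algebraic lemma to the closure of its graph, and subdivide the resulting maps so that $\tau$ is monotone on each. The path is then a concatenation of a bounded number of arcs with parametrizations of bounded $C^N$-norm.

Compose each parametrization with $\lambda$. Semialgebraic functions have convergent Puiseux expansions at the endpoints, so the compositions are smooth on $[0,1]$ and stationary at both ends. We obtain a smooth family $p_t$ of bounded $C^N$-norm. At a node, $\partial_tp_t$ is the velocity of the critical value. Hence the family is coherent.

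At the end of this family, $\pi_\xi$ has a double root $P$, which we now remove. We seek $\dot\pi$ of degree less than $n$ such that $\dot\pi(P)=\pi_\xi''(P)$ and such that $v=\int_{z_0}^zq\dot\pi$ equals $\pm1$, according to the sign, at each of the $n-1$ distinct roots of $\pi_\xi$. These are $n$ linear conditions. A solution of the homogeneous system vanishes at $P$ and inside $n-1$ laps, so it is zero. Thus $\dot\pi$ exists. For small $\epsilon>0$, the family $p_\xi+\epsilon\lambda(t)v$ is coherent and is arbitrarily close to the constant family. For $t>0$ the double root becomes a pair of nonreal roots, while the other critical values keep their order.

We absorb the nonreal pair into $q$ and pass to the next cancellation. There are fewer than $d$ cancellations, so all bounds depend only on $d$ and $N$.
\end{proof}

\begin{remark}\label{dense}
Polynomials which are simple on $\R$ are dense among monic polynomials of even degree $d$. Those which are simple on $[0,\infty)$ are dense among the monic polynomials of degree $d$ which vanish to a given order $e'\ge2$ at $0$. Indeed, one first perturbs $p'$, or $p'/z^{e'-1}$, to have simple roots, and then separates the critical values using the diffeomorphism $\mathcal A$.
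\end{remark}

\section{Proof of Theorem \ref{main1}}

We say that a function $g$ on $S^1\times[0,\delta]$ satisfies (G) if there is $\delta'>0$ such that
\begin{equation}\tag{G}
g_x(x,y)=0\ \text{ and }\ 0<y<\delta'\quad\Longrightarrow\quad g_y(x,y)>0.
\end{equation}
The proof of the following proposition is given in Section \ref{secprop}.

\begin{prop}\label{key}
Let $g\in\G$, $k\ge1$ and $\varepsilon>0$. There is $g^*\in\G$ satisfying {\rm (G)} such that $\|g^*-g\|_{C^k}<\varepsilon$ and $g^*=g$ for $y\ge\varepsilon$.

Moreover, $g^*-g$ can be chosen flat along $\{y=0\}$ in each of the following cases: $g$ is flat along $\{y=0\}$; or $g=y^eu$, where $u$ is smooth and $u(\cdot,0)$ is not flat at any point.
\end{prop}

Let $f\in\Diff_0^\infty(A)$ and write $\tilde f(x,y)=(X,Y)$. Since $X(x,0)=x$, the pair $(X,y)$ is a system of coordinates on $S^1\times[0,\delta]$ for small $\delta$. The form $(X-x)\,dy+(y-Y)\,dX$ is closed, because $f$ preserves area, and it vanishes along $\{y=0\}$. So it has a primitive $g(X,y)$ on $S^1\times[0,\delta]$ with $g(X,0)=0$, and
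\begin{equation}\label{gen}
X-x=g_y(X,y),\qquad y-Y=g_X(X,y).
\end{equation}
The critical set of $g$ is $\{y=0\}$.

Conversely, let $g^*$ be $C^{k+1}$-close to $g$ and equal to $g$ near $\{y=\delta\}$. Suppose that $g^*(X,0)=0$ and that the critical set of $g^*$ is $\{y=0\}$. Then \eqref{gen} defines a map $f^*\in\Diff_0^\infty(A)$ which is $C^k$-close to $f$. A point with $y\le\delta$ is fixed by $\tilde f^*_\epsilon$ if and only if
$$g^*_X=0\quad\text{and}\quad g^*_y=-\epsilon.$$
Outside any neighbourhood of $\{y=0\}$, the displacement of $\tilde f^*$ is bounded below. Therefore $f^*$ has property (R) if $g^*$ satisfies (G). In the same way, $\tilde f^*_{-\epsilon}$ has no fixed points for small $\epsilon>0$ if $-g^*$ satisfies (G).

We shall use a standard fact.

\medskip
{\bf (I)} \emph{If the gradient of a smooth function of two variables has index $1$ at an isolated critical point, then this point is a strict local extremum.}
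\medskip

Indeed, the index is the alternating sum of the ranks of the critical groups $C_0,C_1,C_2$. The group $C_0$ vanishes except at a local minimum, and $C_2$ vanishes except at a local maximum \cite[Chapter 8]{MW}.

\begin{lemma}\label{positive}
If $\delta$ is small enough, then $g\in\G$.
\end{lemma}

\begin{proof}
The vector field $\tilde f-{\rm id}$ descends to $A$, has no zeros in $\{y>0\}$, and has constant direction on $\{y=1\}$. So its winding number along each horizontal circle in $\{y>0\}$ is zero. By \eqref{gen}, the same holds for $\nabla g$.

The function $S(\rho e^{2\pi iX})=g(X,e^{-1/\rho})$ is smooth near the origin and has an isolated critical point there. The polar components of $\nabla S$ are positive multiples of $g_y$ and $g_X$, so the index is $1$. By (I), either $g\in\G$ or $-g\in\G$ for small $\delta$.

Suppose that $-g\in\G$. Proposition \ref{key} gives $g^*$ close to $g$ such that $-g^*$ belongs to $\G$ and satisfies (G). Then, for small $\epsilon>0$, the map $\tilde f^*_{-\epsilon}$ has no fixed points, although it moves the two boundary lines in opposite directions. This contradicts the Poincar\'e--Birkhoff theorem.
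\end{proof}

Now apply Proposition \ref{key} to $g$, and let $\delta'$ be given by (G) for $g^*$. Take a cut-off function $\chi(y)$ which equals $1$ near $0$ and is supported in $[0,\min(\delta',\varepsilon))$. Put
$$g^{**}=g^*+\epsilon\chi(y)y^2,\qquad\epsilon>0.$$
Where $\chi=1$ identically and $y>0$, this function has no critical points, by (G). On the rest of $\{y>0\}$ it has none if $\epsilon$ is small, by compactness. Since $g^*\ge0$, we have $g^{**}_{yy}\ge2\epsilon$ on $\{y=0\}$. By \eqref{gen}, the corresponding map belongs to $\T$. As $k$ and $\varepsilon$ are arbitrary, this proves the first assertion of the theorem.

The set $\T$ is $C^1$-open in $\Diff_0^\infty(A)$. Its elements satisfy $p_1\circ\tilde f(x,y)\ge x$ near $\{y=0\}$, so they have property (R). This gives (i). For (ii), translate the lift of $f_n$ by a sufficiently small $\epsilon_n>0$. \qed

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

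\subsection{Proof of Theorem \ref{main2}}

Since $D\hat h(0)=Id$, the midpoint $w=(z+\hat h(z))/2$ is a coordinate near $0$. Preservation of area means that there is a smooth function $S$ with $S(0)=0$ and
\begin{equation}\label{mid}
z=w-\tfrac i2\nabla S(w),\qquad\hat h(z)=w+\tfrac i2\nabla S(w).
\end{equation}
The origin is the only fixed point of $\hat h$ in $\D$, so its index is $1$. By \eqref{mid} and (I), $\sigma S$ has a strict local minimum at $0$ for some $\sigma=\pm1$. Thus
$$g(x,y)=\sigma S(ye^{2\pi ix})$$
belongs to $\G$ for small $\delta$.

If $S$ is flat at $0$, then $g$ is flat along $\{y=0\}$. Otherwise $g=y^eu$, where $u(\cdot,0)$ is a nonzero trigonometric polynomial. In both cases Proposition \ref{key} gives $g^*$ with $g^*-g$ flat along $\{y=0\}$ and arbitrarily small in any $C^N$-norm.

A function $v$ which is flat along $\{y=0\}$ satisfies
\begin{equation}\label{flat}
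|\partial^\alpha v|\le\|v\|_{C^N}\,y^{N-|\alpha|},\qquad|\alpha|\le N.
\end{equation}
The derivatives of polar coordinates are bounded by powers of $1/|w|$. Hence $g^*(x,y)=\sigma S^*(ye^{2\pi ix})$ for a smooth function $S^*$, and $S^*-S$ is flat at $0$, has small support, and is as small as we wish in any given $C^k$-norm. Through \eqref{mid}, $S^*$ defines a map $\hat h^*\in\Diff_0^\infty(\D)$ close to $\hat h$, with the same Taylor series at $0$.

Let $\alpha$ be small with $\sigma\alpha>0$. By \eqref{mid}, a point $z$ near $0$ satisfies $e^{i\alpha}\hat h^*(z)=z$ if and only if
$$\nabla S^*(w)=-2\tan(\alpha/2)\,w.$$
By (G), this has no solution in a punctured neighbourhood of $0$ which is independent of $\alpha$. Outside this neighbourhood there are no fixed points for small $\alpha$, by compactness. This gives the maps $\hat h_n$. To answer (Q), take $\hat g=e^{2\pi i\sigma\epsilon}\hat h_n$ with $\epsilon>0$ small and irrational. \qed

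\subsection{Proof of Theorem \ref{main3}}

Let $g\in\G$ be the generating function of $f$, as in Lemma \ref{positive}. By \eqref{gen}, the functions $g_X$ and $g_y$ are definable on $[0,1]\times[0,\delta]$ for small $\delta$. So the set $B=\{g_X=0,\ g_y<0\}$ in this rectangle is definable.

Suppose that $B$ accumulates on $\{y=0\}$. By definable choice and $C^1$ cell decomposition \cite{vdD}, it contains a $C^1$ graph $\{(X(y),y):0<y<\delta'\}$. The function $g(X(y),y)$ has derivative $g_y<0$ and tends to $0$ as $y\to0$. It is therefore negative, contradicting $g\in\G$. Hence $g$ satisfies (G), and $f$ has property (R). \qed

\section{Proof of Proposition \ref{key}}\label{secprop}

We modify $g$ finitely many times. Each modification will be supported arbitrarily close to $\{y=0\}$ and will be arbitrarily $C^k$-small.

\subsection{Boundary points}

Let $\sum a_j(x)y^j$ be the Taylor series of $g\in\G$ in the variable $y$.

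\begin{defi}
The \emph{type} of a boundary point $x$ is the least $e$ such that $a_e$ is not flat at $x$. It is $\infty$ if $g$ is flat at $(x,0)$. The point $x$ is
\begin{enumerate}
\item[(a)] \emph{regular} if $g=y^eu$ near $(x,0)$, with $u$ smooth and $u(\cdot,0)$ not flat at $x$, and \emph{generic} if moreover $u(x,0)\ne0$;
\item[(b)] \emph{monotone} if near $(x,0)$ there is a smooth vector field $V$ with $Vy>0$ such that $Vg>0$ for $y>0$.
\end{enumerate}
We denote by $\Sigma$ the set of points which are neither regular nor monotone.
\end{defi}

These notions are invariant under local diffeomorphisms preserving the boundary. The set $\Sigma$ is compact, and the type is upper semicontinuous. The implication in (G) holds near every monotone point. At a generic point, (b) holds for every $V$ with $Vy>0$.

Generic points are dense in the open set of points of finite type. To see this, take the first $a_j$ which does not vanish identically on a given interval, and a point of that interval at which it is nonzero.

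We first make $\Sigma$ empty, in Sections \ref{secflat} and \ref{secfinite}. Regular points are treated in Section \ref{secreg}.

\subsection{Transitions}

The modifications depend on a small parameter $r>0$ and on a fixed large integer $N$. A quantity is \emph{negligible} if it is $O(r^m)$ for every $m$ as $r\to0$. A function is negligible if its $C^N$-norm is. Negligible quantities remain so after taking roots or multiplying by powers of $1/r$.

Suppose that a region where $g<c$ is swept out by slices $u(\cdot,t)$ of $g$, with $0\le t\le3$. We call $t$ the \emph{depth}. At depth $3$ the slices may collapse or reach $\{y=0\}$. Choose $h\in[r,1)$ such that those ends of $s=u(\cdot,h)$ which lie on $\{y=0\}$ are generic. As explained below, we may assume that $s$ is simple. Given a reduction of $s$, we define a new family $u^*$ in three stages.

\begin{enumerate}
\item[(T1)] For $0\le t\le1$, let $u^*(\cdot,t)=u(\cdot,\vartheta(t))$, where
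$$\vartheta(t)=\int_0^t\big(1-\lambda(\tau/h)\big)\,d\tau+\frac h2\lambda(t).$$
Here $\vartheta'>0$ on $[0,1)$, the function $\vartheta-t$ is flat at $0$, and $\vartheta-h$ is flat at $1$. The derivatives of $\vartheta$ are bounded by powers of $1/r$.
\item[(T2)] For $1\le t\le2$, let $u^*$ realize the reduction. Put $s_1=u^*(\cdot,2)$.
\item[(T3)] For $2\le t\le3$, shrink $s_1$ by the factor $\beta(t)=\lambda(3-t)$, as specified below.
\end{enumerate}

We call this a \emph{transition}. There are two versions.

\emph{The small version.} Here $u$ is negligible. We make $s$ simple by an arbitrarily small perturbation of $g$ with compact support in $\{y>0\}$. This is possible because $s'$ has no interior zeros near a generic end. In (T2) we use Lemma \ref{small}, and in (T3) we put $u^*=\beta s_1$. Then $u^*$ is negligible.

\emph{The polynomial version.} Here
$$g=\omega(t)\,G(Z,t),\qquad G=Z^d+\sum_{j<d}b_j(t)Z^j,$$
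for $|Z|\le Z_0$ or for $0\le Z\le Z_0$. The coefficients $b_j$ are negligible. For $t\le2$, the function $\omega$ is positive, and $\omega^{\pm1}$ and their derivatives are bounded by powers of $1/r$. In the variable $z=\omega^{1/d}Z$, the slices are monic polynomials whose complex critical points are negligible.

We apply (T1)--(T3) to these polynomials, using Lemma \ref{poly} in (T2) and $u^*=\beta^ds_1(z/\beta)$ in (T3). The lower coefficients of $u^*$ are negligible, and they are flat at $t=3$. We write $u^*=\omega G^*$ and set
\begin{equation}\label{cut}
g^*=g+\chi(Z)\,\omega\,(G^*-G),
\end{equation}
where $\chi=1$ for $|Z|\le Z_0/2$ and $\chi=0$ near $|Z|=Z_0$.

In both applications the lower coefficients of $G^*$ will be negligible as well. So, for small $r$, all critical points of $G(\cdot,t)$ and $G^*(\cdot,t)$ lie in $\{|Z|<Z_0/2\}$, and $\partial_Zg^*\ne0$ for $Z_0/2\le|Z|\le Z_0$. Thus the cut-off creates no critical points of the slices. Also, the values of a slice at $|Z|=Z_0$ exceed all its critical values. Hence a reduction of the slice is a reduction of the polynomial on $\R$ or on $[0,\infty)$.

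To make $s$ simple in this version, we first add to $g$ a term $\zeta(t)\chi(Z)v(z)$. Here $\zeta$ is a bump function at $h$ with small support, and $v$ is an arbitrarily small polynomial given by Remark \ref{dense}. If $s$ has an end on $\{y=0\}$, where it vanishes to order $e'$, we take $v$ divisible by $z^{e'}$. Then $g$ stays in $\G$, and the affected boundary points stay generic.

\medskip
In every application, the surviving interior nodes will have negative sign and positive value. Then $u^*$ is coherent for $t<3$. It has no critical points in $\{y>0\}$ for $t<1$, because $\vartheta'>0$. It has none for $2<t<3$, because the critical values of the slices are strictly decreasing. Its critical set in $\{y>0\}$ is therefore a compact subset of $\{1\le t\le2\}$. We remove it with Lemma \ref{strict}, by an arbitrarily small perturbation with compact support in $\{y>0\}$. This last step is understood in what follows.

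When the slices have ends on $\{y=0\}$, we also have:
\begin{enumerate}
\item[(E1)] Near a boundary point of depth $t<1$, the new function is equivalent, by a local diffeomorphism, to the old one near a boundary point of depth $\vartheta(t)<h$.
\item[(E2)] The boundary points of depth $1\le t<3$ are monotone for the new function.
\end{enumerate}
For (E2), note that near such a point the derivative along the slices has no zeros in $\{y>0\}$. This follows from the compactness of $\mathcal Z(u^*)$ in (T2), from the formula in (T3) and, at $t=1$, from the genericity of the ends of $s$.

\subsection{Points of infinite type}\label{secflat}

\begin{lemma}\label{step1}
After a modification, all points of $\Sigma$ have finite type. If $g$ is flat along $\{y=0\}$, the modification can be chosen flat along $\{y=0\}$ and such that all boundary points become monotone.
\end{lemma}

\begin{proof}
Let $K$ be the compact set of points of infinite type. We may assume that $K\ne\emptyset$.

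Suppose first that $K=S^1$. Use the circles $y=r(1-t/3)$ as slices, with $h=1/2$. They form a negligible family. By Lemma \ref{reduction}, applied to two arcs, some reduction of $s$ leaves only its global minimum and its global maximum.

These two points are, respectively, the minimum of $g$ on the region above the slice and the maximum of $g$ on the region below it, because $g$ has no interior critical points. So $g_y>0$ at both, and their sign with respect to the depth is negative. The small transition gives $g^*=\lambda(3y/r)s_1(x)$ near the boundary, with $s_1>0$. This function is flat along the boundary, and $g^*_y>0$ for small $y>0$.

Now suppose that $K\ne S^1$. For small $r$, the closed $2r$-neighbourhood of $K$ is a finite disjoint union of intervals $[x_--2r,x_++2r]$ with $x_\pm\in K$. Over such an interval, with centre $x_c$ and half-length $\ell$, consider the half-ellipse
$$(x,y)=(x_c+\ell\rho\cos\theta,\ r\rho\sin\theta),\qquad0\le\theta\le\pi,\quad\rho=1-t/3.$$
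Its points are within $3r$ of $K\times\{0\}$, so the slices $\{\rho={\rm const}\}$ form a negligible family, uniformly over the intervals.

The boundary points of depth at most $2r$ do not belong to $K$. Hence we can choose $h\in(r,2r)$ so that both ends of $s$ are generic. By Lemma \ref{reduction}, some reduction leaves only the ends and the global maximum. This point is the maximum of $g$ on the enclosed half-ellipse, so its sign is negative. We apply the small transition.

Near the centre we get $g^*=\lambda(3\rho)s_1(\theta)$, which is smooth and flat at the centre. The whole modification is negligible in the coordinates $(x,y)$. By (E1) and (E2), every boundary point of the half-ellipse other than the centre has finite type or is monotone. At the centre we use
$$r\,g^*_y=3\lambda'(3\rho)\,s_1(\theta)\sin\theta+\frac{\lambda(3\rho)}{\rho}\,s_1'(\theta)\cos\theta.$$
The first term is positive for $y>0$. The second is negative only when $\theta$ lies between $\pi/2$ and the maximum point of $s_1$. On that compact interval $s_1\sin\theta$ is bounded below, while $\rho\lambda'(3\rho)/\lambda(3\rho)\to\infty$ as $\rho\to0$. So $g^*_y>0$ for $y>0$ near the centre, and the centre is monotone.
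\end{proof}

\subsection{Points of finite type}\label{secfinite}

We use the following normal form \cite[Theorem 7.5.13]{Ho}. Let $F(X,\eta)$ be smooth near the origin, with $F(X,0)=c_0X^d+O(X^{d+1})$, $c_0>0$ and $d\ge2$. Then there are smooth functions $W(X,\eta)$ and $c_j(\eta)$, vanishing at the origin, such that $W_X>0$ and
\begin{equation}\label{normal}
F=W^d+\sum_{j=0}^{d-2}c_j(\eta)W^j
\end{equation}
near the origin. Functions on a half-plane are first extended smoothly across its boundary.

\begin{lemma}\label{step2}
Suppose that all points of $\Sigma$ have type at most $e<\infty$. After a modification, all points of $\Sigma$ have type less than $e$.
\end{lemma}

\begin{proof}
Let $\Sigma_e$ be the set of points of type $e$ in $\Sigma$. It is compact. It is nowhere dense, because it contains no generic points.

Take a point of $\Sigma_e$, which we place at $x=0$. Let $\nu\ge0$ be the order of vanishing of $a_e$ at $0$. Put
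$$y=x^{2\nu}Y,\qquad\omega=x^{\nu(2e+1)},\qquad G=g/\omega.$$
Since $a_j$ is flat at $0$ for $j<e$, the function $G(x,Y)$ is smooth, and $G(0,Y)=c_0Y^e+O(Y^{e+1})$ with $c_0\ne0$. As $g>0$ on both sides of $x=0$, the integer $\nu$ is even and $c_0>0$.

Apply \eqref{normal} with $x$ as the parameter, and let $Z$ be the difference between $W$ and its value at $Y=0$. On a small rectangle $\{|x|\le x_1,\ 0\le Z\le Z_0\}$ we obtain
$$g=\omega(x)\,G,\qquad G=Z^e+\sum_{j<e}b_j(x)Z^j,\qquad b_0=b_1=0.$$
The boundary is $\{Z=0\}$. For $x\ne0$ the pair $(x,Z)$ is a system of coordinates, whose derivatives are bounded by powers of $1/|x|$. The $b_j$ are combinations, with smooth coefficients, of the Taylor coefficients of $G$ in $Y$ of order less than $e$. So they are flat at every point of $\Sigma_e$ in $[-x_1,x_1]$.

Cover $\Sigma_e$ by finitely many disjoint closed intervals $J$, with ends outside $\Sigma_e$, each contained in one of these intervals $[-x_1,x_1]$. We treat each $J$ separately. For small $r$, the closed $2r$-neighbourhood of $\Sigma_e\cap J$ lies in $J$. It is a finite disjoint union of intervals $[x_--2r,x_++2r]$ with $x_\pm\in\Sigma_e$, and the $b_j$ are negligible on it.

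The outer intervals $[x_--2r,x_--r]$ and $[x_++r,x_++2r]$ contain no point of $\Sigma_e$. On them $|x|\ge r$, since either $0\in\Sigma_e\cap J$ or $0\notin J$. Use the vertical segments over each outer interval as slices, with the depth increasing affinely from $0$ to $3$ towards $x_\pm$. Choose a generic depth $h\in(1/2,1)$. By Lemma \ref{reduction}, some reduction deletes all interior nodes of $s$. The polynomial transition, with $I=[0,\infty)$ and $z_0=0$, ends at $G^*=Z^e$.

On the middle interval $[x_--r,x_++r]$ we use \eqref{cut} with $G^*=Z^e$. There $\partial_Zg^*>0$ for $Z>0$ and $x\ne0$. Each derivative of $g^*-g$ on this interval is bounded by a fixed power of $1/|x|$ times an arbitrarily high power of ${\rm dist}(x,\Sigma_e\cap J)$. This distance is at most $2r$, and it is at most $|x|$ if $0\in J$. So the modification is negligible. If $\nu>0$ and $0\in J$, it is smooth and flat at $(0,0)$. Thus $g^*\in\G$.

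We now examine the new boundary points. By (E1), those of depth less than $1$ are regular, monotone, or of type less than $e$. By (E2), the other points of the outer intervals are monotone, except possibly those of depth $3$, which belong to the middle interval. The points of the middle interval are monotone, except possibly $x=0$ when $\nu>0$.

In that case $g^*=\omega Z^e$ near each boundary point $x\ne0$ close to $0$. So the coefficients of $y^j$ in $g^*$ with $j<e$ vanish identically near $0$. The Taylor series at $(0,0)$ has not changed. Hence $0$ is regular.
\end{proof}

\subsection{Regular points}\label{secreg}

A \emph{chart} is a smooth map $(X,\eta)\mapsto(x,y)=(\phi(X,\eta),\eta^m)$, defined near the origin in $\{\eta\ge0\}$, such that $\phi_X$ is a power of $\eta$ times a positive smooth function. A chart is a diffeomorphism for $\eta>0$, and the derivatives of its inverse are bounded by powers of $1/y$.

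By \eqref{flat}, a compactly supported function in a chart which is flat along $\{\eta=0\}$ extends by zero to a smooth function of $(x,y)$, flat along $\{y=0\}$. Its $C^k$-norm is controlled by its $C^N$-norm in the chart, for $N$ large. The same holds for a chart inside another chart.

We say that $g$ is \emph{good} on a subset of a chart if $g_X=0$ implies $g_\eta>0$ at the points of this subset with $\eta>0$. This is equivalent to the implication in (G).

\begin{lemma}\label{newton}
Suppose that $g\in\G$ reads $\eta^eu(X,\eta)$ in a chart, where $e\ge1$, $u$ is smooth, and $u(\cdot,0)$ vanishes to finite order $d\ge0$ at $0$. Then there is a function $w$ in the chart, flat along $\{\eta=0\}$, such that $g+w\in\G$ and $g+w$ is good near the origin. It can be chosen with support arbitrarily close to the origin, and arbitrarily small in any given $C^N$-norm.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $u(0,0)>0$ and $g_\eta>0$ near the origin for $\eta>0$, so $w=0$ works.

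Let $d>0$. Since $u\ge0$, the order $d$ is even and the leading coefficient is positive. By \eqref{normal}, after a change of chart,
$$u=X^d+\sum_{j=0}^{d-2}c_j(\eta)X^j,\qquad c_j(0)=0.$$

\emph{Case 1: all $c_j$ are flat at $0$.} Choose $Z_0$ small. Then choose $\eta_0$ so small that $g_X$ has the sign of $X$ for $|X|=Z_0$ and $0<\eta\le\eta_0$. Use the slices $\{|X|\le Z_0,\ \eta=r(1-t/3)\}$, with $h=1/2$, $Z=X$ and $\omega=\eta^e$. By Lemma \ref{reduction}, applied on both sides of the global minimum $z_0$ of $s$, some reduction leaves $z_0$ as the only interior node.

To find the sign of $z_0$, minimize $g$ on the rectangle $\{|X|\le Z_0\}$ between the slice $s$ and $\{\eta=\eta_0\}$. The minimum is attained neither in the interior nor on the lateral sides. For small $r$ it is not attained on $\{\eta=\eta_0\}$. So it is attained at $z_0$, where consequently $g_\eta>0$. Thus the sign with respect to the depth is negative.

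Apply the polynomial transition with $I=\R$. The lower coefficients of $u^*$ are negligible and flat at $\eta=0$. Those of $G^*$ are obtained from them by dividing by powers of $\eta$ with exponent at most $e$. By \eqref{flat}, they are also flat and negligible, provided that Lemma \ref{poly} is used with $N+e$ in place of $N$. So $w=g^*-g$ is flat along $\{\eta=0\}$ and negligible.

Near $\{\eta=0\}$, each new slice has a single critical point, with value $\lambda(3\eta/r)^ds(z_0)$. This has positive derivative for $\eta>0$, so $g^*$ is good near the origin.

\emph{Case 2: some $c_j$ is not flat at $0$.} Write
$$\min_j\frac{{\rm ord}_0\,c_j}{d-j}=\frac lm$$
with positive integers $l,m$, and substitute $\eta=\eta_1^m$ and $X=\eta_1^lX_1$. Then $g=\eta_1^{me+ld}u_1(X_1,\eta_1)$, where $u_1$ is a monic polynomial of degree $d$ in $X_1$ whose coefficients are smooth in $\eta_1$.

The polynomial $u_1(\cdot,0)$ has no term of degree $d-1$ and is different from $X_1^d$. So all its roots have multiplicity less than $d$. Choose $R$ such that its real roots lie in $(-R,R)$ and $\partial_{X_1}u_1\ne0$ for $|X_1|\ge R$ and small $\eta_1$. Apply the induction hypothesis at each real root, with disjoint supports contained in $\{|X_1|<R\}$.

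The resulting function is good near each root. It is good near every other point of $[-R,R]\times\{0\}$, because $u_1>0$ there and the perturbations are flat along $\{\eta_1=0\}$. By compactness, it is good for $|X_1|\le R$ and small $\eta_1$. For $|X_1|\ge R$ its $X_1$-derivative does not vanish. Hence it is good near the origin of the chart $(X,\eta)$.
\end{proof}

We can now finish the proof of Proposition \ref{key}. After Lemma \ref{step1}, the type is bounded on the compact set $\Sigma$, by upper semicontinuity. Finitely many applications of Lemma \ref{step2} then make $\Sigma$ empty.

Every point which is not monotone is now regular, and all other points close to it are generic. So the closed set of points which are not monotone is finite. At each of them we apply Lemma \ref{newton}, in the chart given by a translation in $x$, with small disjoint supports. These perturbations are flat along the boundary, so generic points stay generic. The implication in (G) now holds near every boundary point, and (G) follows by compactness.

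Finally, consider the two special cases in the statement. In the first, only the second assertion of Lemma \ref{step1} is needed. In the second, all points are regular and only Lemma \ref{newton} is needed. In both cases $g^*-g$ is flat along $\{y=0\}$. \qed

\end{document}
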